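\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,mathtools}
\usepackage[letterpaper,margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\epsilon}
\newcommand{\he}{\hat e}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Fatou components of skew products in every dimension]{The dichotomy for Fatou components of polynomial skew products in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


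\begin{abstract}
Let $f=(p_1(z_1),p_2(z_1,z_2),\ldots,p_k(z_1,\ldots,z_k))$ be a polynomial skew product that extends holomorphically to $\CP^k$. We prove, for every $k$ and with no hyperbolicity assumption, that if $f$ is connected in the sense of Jonsson, then all of its Fatou components are diffeomorphic to balls, and that otherwise $f$ has an attracting fixed point whose basin is connected and has infinitely generated first homology. This extends and strengthens a theorem of Roeder on Axiom-A skew products of $\CP^2$. For $k=2$ we also prove a dichotomy for each immediate attracting basin separately: it is contractible or its fundamental group is infinitely generated. Examples show that the infinitely generated homology can consist entirely of torsion, and that the second dichotomy fails for preperiodic components.
\end{abstract}

\maketitle

%========================================
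\section{Introduction}
%========================================

By a {\em polynomial skew product} of $\CC^k$ we mean a triangular map
\begin{equation}\label{EQN:MAP}
f(z_1,\ldots,z_k)=\big(p_1(z_1),\,p_2(z_1,z_2),\,\ldots,\,p_k(z_1,\ldots,z_k)\big),
\end{equation}
where each $p_j$ has total degree $d\geq 2$ and contains $z_j^d$ with coefficient $1$. Such a map extends holomorphically to $\CP^k$. Its Fatou set $U(f)\subset\CP^k$ is the domain of normality of its iterates. The case $k=2$ was studied systematically by Jonsson \cite{JON}; see also Sester \cite{SESTER} and DeMarco--Hruska \cite{DH}. Without hyperbolicity, the Fatou components of these maps have not been classified, and they can be wandering \cite{ABDPR}.

The first $j$ coordinates of $f$ form a skew product $f_j$ of $\CC^j$. Its measure of maximal entropy $\mu_j$ is supported on points with bounded orbit. For $z\in\supp\mu_{j-1}$, let $K_z$ be the set of $w\in\CC$ for which $(z,w)$ has bounded orbit under $f_j$, and let $J_z:=\partial K_z$.

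\begin{defn}\label{DEFN}
Level $1$ of $f$ is {\em connected} if the Julia set of $p_1$ is connected. Level $j\geq2$ is {\em connected} if $J_z$ is connected for every $z\in\supp\mu_{j-1}$. The map $f$ is {\em connected} if all $k$ levels are.
\end{defn}

For $k=2$ this is Jonsson's definition \cite[\S 6]{JON}. In that dimension, Hruska and Roeder \cite[Theorem 1.3]{HR} showed that the basin of the point vertically at infinity is homeomorphic to a ball when level $2$ is connected, and has infinitely generated first homology when it is not. Roeder \cite[Theorem 1.2]{ROE} then proved that, for $k=2$ and $f$ Axiom-A, either $f$ is connected and all Fatou components are homeomorphic to balls, or some Fatou component has infinitely generated first homology. (Here and below, ``infinitely generated'' means not finitely generated, and homology has integer coefficients unless others are indicated.) Our main result is the following.

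\begin{thm}\label{THM}
Let $f$ be any polynomial skew product of $\CC^k$, where $k\geq1$.
\begin{enumerate}
\item If $f$ is connected, then each Fatou component of $f$ is diffeomorphic to an open ball.
\item If $f$ is not connected, then $f$ has an attracting fixed point in $\CP^k$ whose entire basin is a single Fatou component with infinitely generated first homology. If $j$ is the last disconnected level, this basin is homotopy equivalent to the basin of $[0:\cdots:0:1]\in\CP^j$ under $f_j$.
\end{enumerate}
\end{thm}

The main difficulty lies in (2). A disconnected level $j$ creates homology in the Fatou set of $f_j$. This homology has to survive all later levels, whose fibers could a priori have no interior at all. We show that it forces each later level to be hyperbolic over a suitable fixed point. For $k=2$, write $f=(p(z),q(z,w))$, let $J_p$ be the Julia set of $p$, and let $f_\Pi$ be the polynomial induced on the line at infinity. The argument then gives a rigidity statement.

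\begin{cor}\label{COR}
Let $k=2$. Suppose that $J_p$ is disconnected and that $J_z$ is connected for all $z\in J_p$. Then $f_\Pi$ is hyperbolic and its Julia set is a Jordan curve. Exactly one Fatou component of $f$ is not a ball, and it is a disc bundle over the basin of infinity of $p$.
\end{cor}

Theorem \ref{THM}(2) concerns one particular component. In dimension two, every immediate attracting basin satisfies a dichotomy of its own.

\begin{thm}\label{THM:EACH}
Let $k=2$, and let $\Omega$ be any Fatou component of $f$ containing an attracting periodic point.
\begin{enumerate}
\item Either $\Omega$ has the homology of a point, or $H_1(\Omega)$ is infinitely generated.
\item Either $\Omega$ is contractible, or $\pi_1(\Omega)$ is infinitely generated.
\end{enumerate}
\end{thm}

Two natural strengthenings are false, even for Axiom-A maps of $\CP^2$. In Example \ref{EG:TORSION} the first homology of the whole Fatou set is $\ZZ[1/2]/\ZZ$, so ``infinitely generated'' cannot be replaced by ``of infinite rank''. In Example \ref{EG:FINITE} a preperiodic component has first homology $\ZZ^{d-1}$, so Theorem \ref{THM:EACH} does not extend to all Fatou components. We do not know whether the contractible basins in Theorem \ref{THM:EACH} are always balls. Finally, \cite[Remark 4.4]{ROE} proposes a non-hyperbolic counterexample to the dichotomy; Example \ref{EG:PRODUCT} explains why it is not one.

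%========================================
\section{Background on polynomial skew products}\label{SEC:SKEW}
%========================================

This section adapts material from \cite{JON} to arbitrary dimension, using the general theory of \cite{FS,HP,UEDA,BJ}.

We use homogeneous coordinates $[z_0:\cdots:z_m]$, with $\CC^m=\{z_0=1\}$. Let $F_m:\CC^{m+1}\to\CC^{m+1}$ be the homogenization of $f_m$. We include $m=0$, for which $\CP^0$ is a point and $F_0(z_0)=z_0^d$. Thus
\[
F_{m+1}(x,w)=(F_m(x),Q_x(w)),\qquad x\in\CC^{m+1},\ w\in\CC,
\]
where $Q_x$ is a monic polynomial of degree $d$. We write $Q^n_x(w)$ for the last coordinate of $F_{m+1}^n(x,w)$.

The Green's function $G_m:=\lim d^{-n}\log\|F_m^n\|$ is continuous and plurisubharmonic on $\CC^{m+1}\sm\{0\}$. It satisfies
\[
G_m(\lambda x)=G_m(x)+\log|\lambda|,\qquad G_m\circ F_m=d\,G_m,\qquad G_m(x)=\log\|x\|+O(1).
\]
Moreover, $[x]\in U(f_m)$ if and only if $G_m$ is pluriharmonic near $x$ \cite{FS,UEDA}.

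The point $e_{m+1}:=[0:\cdots:0:1]\in\CP^{m+1}$ is a totally invariant superattracting fixed point of $f_{m+1}$. Let $B_{m+1}$ be its basin, and let $\pi[x:w]:=[x]$ be the projection from $e_{m+1}$. The function
\[
g_x(w):=G_{m+1}(x,w)-G_m(x)\geq 0
\]
descends to $\CP^{m+1}\sm\{e_{m+1}\}$, tends to infinity exactly at $e_{m+1}$, and is multiplied by $d$ under $f_{m+1}$. Hence $[x:w]\in B_{m+1}$ if and only if $g_x(w)>0$. For $x\neq0$, let
\[
K_x:=\{w: g_x(w)=0\},\qquad A_x:=\CC\sm K_x .
\]
The function $g_x$ is subharmonic, is harmonic on $A_x$, and equals $\log|w|-G_m(x)+o(1)$ at infinity. Thus $K_x$ is a non-empty compact set with connected complement, and $g_x$ is its Green's function. In particular, $B_{m+1}$ is connected. If $z\in\supp\mu_m$, then $K_{(1,z)}$ is the set $K_z$ of the introduction, which is connected if and only if $J_z$ is.

The boundary of $B_{m+1}$ lies in the Julia set, and $G_{m+1}=G_m$ outside of $B_{m+1}$. Therefore
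\begin{equation}\label{EQN:FATOU}
U(f_{m+1})=B_{m+1}\ \sqcup\ \big(\pi^{-1}(U(f_m))\sm \overline{B_{m+1}}\big).
\end{equation}

The set $K_x$ is connected exactly when $g_x$ has no critical point in $A_x$. We have $g_{F_m(x)}\circ Q_x=d\,g_x$, and $\partial g_x/\partial w\neq0$ when $[x:w]$ is near $e_{m+1}$. So the chain rule gives
\begin{equation}\label{EQN:CRIT}
K_x \text{ is connected}\iff {\rm Crit}(Q_{F_m^n(x)})\subset K_{F_m^n(x)} \text{ for all } n\geq0 .
\end{equation}
The next statement is \cite[Proposition 6.4]{JON} when $m=1$.

\begin{prop}\label{PROP:ALL}
If level $m+1$ is connected, then for every $x\neq 0$ the set $K_x$ is connected and contains ${\rm Crit}(Q_x)$.
\end{prop}

\begin{proof}
For $m=0$ this follows from homogeneity and \eqref{EQN:CRIT}. For $m\geq1$, define functions on $\CC^m$ by
\[
u(z):=\max\{G_{m+1}(1,z,c): Q_{(1,z)}'(c)=0\},\qquad v(z):=G_m(1,z).
\]
Both are continuous and plurisubharmonic, with $u\leq\log_+\|z\|+O(1)$ and $v=\log_+\|z\|+O(1)$. For such functions, the domination principle \cite[Lemma 6.5]{BT} states that if $u\leq v$ almost everywhere for $(dd^cv)^m$, then $u\leq v$ everywhere. Here $(dd^cv)^m$ is a multiple of $\mu_m$, and $u=v$ on $\supp\mu_m$ by \eqref{EQN:CRIT}. Thus ${\rm Crit}(Q_x)\subset K_x$ for all $x=(1,z)$. By homogeneity and continuity, the same holds for all $x\neq0$. Now apply \eqref{EQN:CRIT} again.
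\end{proof}

When $K_x$ is connected, the {\em fiberwise B\"ottcher coordinate} is the conformal map
\[
\phi_x:A_x\to\{|\xi|>e^{G_m(x)}\}\quad\text{with}\quad \phi_x(w)/w\to1 \text{ as } w\to\infty .
\]
It satisfies $\log|\phi_x(w)|=G_{m+1}(x,w)$. We denote its inverse by $\psi_x$. Comparing moduli and leading terms gives
\begin{equation}\label{EQN:BOTT}
\psi_{\lambda x}(\lambda\xi)=\lambda\psi_x(\xi),\qquad \phi_{F_m(x)}\circ Q_x=(\phi_x)^d .
\end{equation}
On any open set of $x$ for which $K_x$ is connected, $\phi$ and $\psi$ are jointly holomorphic. To see this, write $G_{m+1}(x,1)={\rm Re}\,\eta(x)$ near $x=0$, with $\eta$ holomorphic and $\eta(0)=0$. Then
\begin{equation}\label{EQN:NEAR}
\phi_x(w)=w\,e^{\eta(x/w)}\qquad\text{for } [x:w] \text{ near } e_{m+1}.
\end{equation}
Elsewhere, $\phi_x$ is obtained by integrating its logarithmic derivative $2\,\partial G_{m+1}/\partial w$ along paths in $A_x$, and this derivative is holomorphic in $(x,w)$.

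%========================================
\section{Background on linking and on holomorphic motions}\label{SEC:LINKING}
%========================================

We use the linking numbers with the Green's current from \cite[\S 3]{HR} in a multiplicative form.

Let $V$ be a Fatou component of $f_m$. Call a local holomorphic section $s$ of $\CC^{m+1}\sm\{0\}\to\CP^m$ {\em normalized} if $G_m\circ s=0$. Since $G_m$ is pluriharmonic over $V$, normalized sections exist near each point of $V$, and they are unique up to a constant factor of modulus one. Continuation along a loop $\gamma$ multiplies them by a constant $\chi(\gamma)$. This defines a homomorphism $\chi:H_1(V)\to S^1$, whose image we denote by $M(V)$. Continuation along all paths yields a holomorphic map $s:\widetilde V\to\{G_m=0\}$ on the universal cover, which we call a {\em normalized lift}. If $s$ takes the value $x$, then it takes the value $\zeta x$ for every $\zeta\in M(V)$.

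The next two propositions correspond to Theorem 1.1 and to the first half of Theorem 1.3 in \cite{HR}.

\begin{prop}\label{PROP:ROOTS}
If $V$ contains an attracting fixed point, then each $\zeta\in M(V)$ satisfies $\zeta^{d^n}=1$ for some $n$. If in addition $M(V)$ is infinite, then $H_1(V)$ is infinitely generated.
\end{prop}

\begin{proof}
Let $s$ and $s'$ be normalized sections near a point and its image. Then $F_m\circ s$ is a constant multiple of $s'\circ f_m$, because their ratio is holomorphic of modulus one. Hence $\chi(f_m\circ\gamma)=\chi(\gamma)^d$. For large $n$, the loop $f_m^n\circ\gamma$ lies in a small ball around the fixed point, so $\chi(\gamma)^{d^n}=1$. Finally, an infinite abelian torsion group is not finitely generated.
\end{proof}

\begin{prop}\label{PROP:INFINITE}
If level $m+1$ is disconnected, then $M(B_{m+1})$ is infinite.
\end{prop}

\begin{proof}
Let $\omega_x:=\frac1{2\pi}\Delta g_x$, which is a probability measure. Along $A_x$, a normalized section has the form $e^{-h(w)}(x,w)$ with ${\rm Re}\,h=G_{m+1}(x,\cdot)$. So if $D$ is a smooth Jordan domain with $\partial D\subset A_x$, then $\chi(\partial D)=\exp(-2\pi i\,\omega_x(D))$.

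Choose $x$ with $K_x$ disconnected. Given $n$, choose $x'\in F_m^{-n}(x)$. For small generic $\eps>0$, the set $\{g_x<\eps\}$ has two distinct components $D_1$ and $D_2$, which are smooth Jordan domains with no critical value of $Q^n_{x'}$ on their boundaries. By the Riemann--Hurwitz formula, $(Q_{x'}^n)^{-1}(D_1\cup D_2)$ consists of at least $2d^n-(d^n-1)>d^n$ Jordan domains. Each is a component of $\{g_{x'}<\eps/d^n\}$, so it has positive $\omega_{x'}$-measure. One of them therefore has measure in $(0,d^{-n})$. Thus $M(B_{m+1})$ accumulates at $1$.
\end{proof}

We also need two general results. The first combines the $\lambda$-lemma \cite{MSS} with an extension theorem of Mitra \cite{MITRA}; see also \cite{MS}.

\begin{thm}{\bf (Ma\~n\'e--Sad--Sullivan, Mitra)}\label{THM:MOTION}
Let $N$ be a simply connected complex manifold, $t_0\in N$, and $E\subset\CC$. Let $h_t:E\to\CC$, for $t\in N$, be injections that depend holomorphically on $t$, with $h_{t_0}={\rm id}$. Then $(t,w)\mapsto(t,h_t(w))$ extends to a homeomorphism of $N\times\CC$ of the same form, with $h_{t_0}={\rm id}$. For each $w\in\overline E$, the map $t\mapsto h_t(w)$ is holomorphic.
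\end{thm}

\begin{thm}{\bf (Meigniez \cite[Corollary 31]{MEI})}\label{THM:MEI}
A surjective smooth submersion whose fibers are all diffeomorphic to $\RR^n$ is a locally trivial smooth fiber bundle.
\end{thm}

%========================================
\section{Proof of the main results}\label{SEC:MAIN}
%========================================

We begin by describing the Fatou components produced by a connected level.

\begin{prop}\label{PROP:BALL}
If level $m+1$ is connected, then $B_{m+1}$ is biholomorphic to $\{G_m<0\}\subset\CC^{m+1}$. In particular, it is diffeomorphic to a ball.
\end{prop}

\begin{proof}
By Proposition \ref{PROP:ALL} and \eqref{EQN:BOTT}, the map $[x:w]\mapsto x/\phi_x(w)$ is well defined and holomorphic on $B_{m+1}\sm\{e_{m+1}\}$. By \eqref{EQN:NEAR}, it extends by $e_{m+1}\mapsto0$. It maps $A_x$ bijectively onto $\CC^*x\cap\{G_m<0\}$, so it is a holomorphic bijection onto $\{G_m<0\}$. This set is open and star-shaped, hence diffeomorphic to a ball.
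\end{proof}

As in \cite{HR,ROE}, the other components are described by a holomorphic motion. We obtain it from B\"ottcher coordinates, as is classical for families of polynomials, so that no stable manifolds are needed.

Let $V$ be a Fatou component of $f_m$ such that $K_x$ is connected whenever $[x]\in V$. Fix a normalized lift $s$ and a point $t_0\in\widetilde V$, and let $x_*:=s(t_0)$. Since $G_m\circ s=0$, the maps
\begin{equation}\label{EQN:MOTION}
h_t:=\psi_{s(t)}\circ\phi_{x_*}:A_{x_*}\to A_{s(t)},\qquad t\in\widetilde V,
\end{equation}
are bijections that depend holomorphically on $t$. We extend them to $\CC$ by Theorem \ref{THM:MOTION}.

\begin{prop}\label{PROP:BUNDLE}
In this situation, $[s(t):w]\notin\overline{B_{m+1}}$ if and only if $w\in h_t(\inte K_{x_*})$. If $V$ is diffeomorphic to a ball, then so is every Fatou component of $f_{m+1}$ contained in $\pi^{-1}(V)$.
\end{prop}

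\begin{proof}
The map $(t,w)\mapsto[s(t):h_t(w)]$ is a covering $\widetilde V\times\CC\to\pi^{-1}(V)$. The preimage of $B_{m+1}$ is $\widetilde V\times A_{x_*}$, so the preimage of its closure is $\widetilde V\times\overline{A_{x_*}}$. This is the first claim.

Suppose that $V$ is a ball, so that $\widetilde V=V$. By \eqref{EQN:FATOU}, a Fatou component $\Omega\subset\pi^{-1}(V)$ is the image of $V\times W$ for some component $W$ of $\inte K_{x_*}$. Since $A_{x_*}$ is connected, $W$ is simply connected. Thus $\pi:\Omega\to V$ is a surjective submersion whose fibers $h_t(W)$ are simply connected plane domains. By Theorem \ref{THM:MEI} it is a smooth bundle, and it is trivial because $V$ is contractible. So $\Omega$ is diffeomorphic to $V\times\RR^2$.
\end{proof}

The next proposition is the heart of the proof. Fix $j\geq1$, and let $\he:=(0,\ldots,0,1)\in\CC^{j+1}$. This lift of $e_j$ is fixed by $F_j$.

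\begin{prop}\label{PROP:KEY}
Suppose that level $j$ is disconnected and that levels $j+1,\ldots,k$ are connected. Then for $j\leq m\leq k$ there is a fixed point $x_m=(\he,y_m)$ of $F_m$ such that $[x_m]$ is attracting for $f_m$ and has a connected basin $V_m$. Here $x_j=\he$ and $V_j=B_j$, and for $j\leq m<k$:
\begin{enumerate}
\item[(a)] the polynomial $Q_{x_m}$ is hyperbolic, and its Julia set is a Jordan curve;
\item[(b)] $V_{m+1}=\pi^{-1}(V_m)\sm\overline{B_{m+1}}$, and $\pi:V_{m+1}\to V_m$ is a bundle of open discs;
\item[(c)] if $[x]\in V_m$ and $Q_x'(c)=0$, then $[x:c]\in V_{m+1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $x_m$ and $V_m$ have been constructed for some $m<k$, and that (a)--(c) hold at all earlier stages. Write points of $\CC^{m+1}$ as $(v,y)\in\CC^{j+1}\times\CC^{m-j}$. The earlier instances of (b) have three consequences.
\begin{itemize}
\item If $[v:y]\in V_m$, then $[v]\in B_j$ and $G_m(v,y)=G_j(v)$.
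\item The projection $V_m\to B_j$ is a homotopy equivalence. By the preceding identity it preserves $\chi$. So $M:=M(V_m)$ equals $M(B_j)$, which is infinite by Proposition \ref{PROP:INFINITE}.
\item The open set $Y:=\{y\in\CC^{m-j}:[\he:y]\in V_m\}$ is connected. For $y\in Y$ we have $F_m^n(\he,y)\to x_m$, since the first block of coordinates remains equal to $\he$.
\end{itemize}
Let $P:=Q_{x_m}$, $K:=K_{x_m}$, $A:=A_{x_m}$, $J:=\partial K$, and $\psi:=\psi_{x_m}$. Since $x_m$ is fixed, $G_m(x_m)=0$ and $K$ is the filled Julia set of $P$. It is connected by Proposition \ref{PROP:ALL}. Let $h_t$ be the motion \eqref{EQN:MOTION} over $\widetilde V_m$, with $s(t_0)=x_m$.

\medskip
{\em Step 1: $M$ acts on $J$, and every orbit is infinite.}

For $\zeta\in M$, define $R_\zeta:A\to A$ by $R_\zeta(\psi(\xi)):=\psi(\zeta\xi)$. Choose $t$ with $s(t)=\zeta^{-1}x_m$. Then \eqref{EQN:BOTT} gives $R_\zeta=\zeta h_t$. Hence the maps $R_\zeta$ extend to an action of $M$ by homeomorphisms of $\overline A=A\cup J$. By \eqref{EQN:BOTT} again, $P^n\circ R_\zeta=P^n$ whenever $\zeta^{d^n}=1$.

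Let $w\in J$, and let $S$ be a finite subgroup of its stabilizer. By Proposition \ref{PROP:ROOTS}, there is an $n$ with $\zeta^{d^n}=1$ for all $\zeta\in S$. If $w'\in A$ is close to $w$, then the points $R_\zeta(w')$, for $\zeta\in S$, are distinct, are close to $w$, and have the same image under $P^n$. So $|S|$ is at most the local degree of $P^n$ at $w$. This degree is at most $d^{d-1}$, because an orbit in $J$ visits each critical point at most once. Every finite subset of $M$ generates a finite group, so the stabilizer of $w$ is finite. Therefore the orbit of $w$ is infinite.

\medskip
{\em Step 2: Certain critical orbits over $\he$ do not accumulate on $J$.}

Fix $L$ such that $|w|<L/2$ whenever $G_{m+1}(x,w)\leq\log2$. For $G_m(x)=0$, $w\in K_x$, and $1<|\xi|<2$, let
\[
\ell_\xi(x,w):=\log\frac{L}{|w-\psi_x(\xi)|}\in(0,\infty).
\]
By \eqref{EQN:BOTT}, we have $\ell_\xi(\zeta^{-1}x,\zeta^{-1}w)=\ell_{\zeta\xi}(x,w)$ when $|\zeta|=1$.

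Given $v\in\CC^{j+1}$, choose a critical point $c_{j+1}$ of $Q_v$, then a critical point $c_{j+2}$ of $Q_{(v,c_{j+1})}$, and so on up to $c_{m+1}$. Let $Z(v)$ be the list of all points $(v,c_{j+1},\ldots,c_{m+1})\in\CC^{m+2}$ obtained in this way, repeated according to multiplicity. It has $(d-1)^{m+1-j}$ entries, and $Z(\lambda v)=\lambda Z(v)$. If $[v]\in B_j$ and $(x,c)\in Z(v)$, then $[x]\in V_m$ by the earlier instances of (c), and $c\in K_x$ by Proposition \ref{PROP:ALL}.

We claim that for each $X\in Z(\he)$, all limit points of the bounded sequence $F_{m+1}^n(X)$ lie in $\{x_m\}\times\inte K$.

Let $\sigma:\widetilde B_j\to\CC^{j+1}$ be a normalized lift taking the value $\he$. For $\tau\in\widetilde B_j$, define
\[
u_{n,\xi}(\tau):=d^{-n(j+1)}\sum_{F_j^n(v)=\sigma(\tau)}\ \sum_{X\in Z(v)}\ell_\xi\big(F_{m+1}^n(X)\big),
\]
where the $d^{n(j+1)}$ solutions $v$ are counted with multiplicity. Each of them satisfies $[v]\in B_j$ and $G_j(v)=0$. So, by the previous remarks, every term is defined and positive. The function $u_{n,\xi}$ is continuous. Outside a proper analytic subset of $\widetilde B_j$, the points $X$ locally depend holomorphically on $\tau$, and each term is the logarithm of the modulus of a non-vanishing holomorphic function. Hence $u_{n,\xi}$ is a positive pluriharmonic function on $\widetilde B_j$.

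For $\zeta\in M$, choose $\tau_\zeta$ with $\sigma(\tau_\zeta)=\zeta^{-1}\he$. Because $e_j$ is totally invariant, the solutions of $F_j^n(v)=\zeta^{-1}\he$ are the points $\lambda\he$ with $\lambda^{d^n}=\zeta^{-1}$. For these, $F_{m+1}^n(\lambda X)=\zeta^{-1}F^n_{m+1}(X)$. Therefore
\[
u_{n,\xi}(\tau_\zeta)=\sum_{X\in Z(\he)}\ell_{\zeta\xi}\big(F_{m+1}^n(X)\big),
\]
a sum whose number of terms does not depend on $n$. Harnack's inequality on $\widetilde B_j$ provides $\kappa_\zeta>0$, independent of $n$ and $\xi$, such that $u_{n,\xi}(\tau_\zeta)\geq\kappa_\zeta\,u_{n,\xi}(\tau_1)$.

Take any subsequence along which $F_{m+1}^n(X)$ converges for every $X\in Z(\he)$. The limits have the form $(x_m,w_X)$ with $w_X\in K$. Passing to the limit with $\xi$ fixed, and writing $a=\psi(\xi)$, we obtain
\[
\sum_{X\in Z(\he)}\log\frac{L}{|w_X-R_\zeta(a)|}\ \geq\ \kappa_\zeta\sum_{X\in Z(\he)}\log\frac{L}{|w_X-a|}
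\]
for all $a\in A$ sufficiently close to $J$. Suppose that one of the limits, say $w$, lies in $J$, and let $a\to w$. The right side tends to infinity, so $R_\zeta(w)$ is one of the finitely many points $w_X$. This holds for every $\zeta\in M$, contradicting Step 1. The claim follows.

\medskip
{\em Step 3: $P$ is hyperbolic.}

It suffices to show that no critical orbit of $P$ accumulates on $J$ \cite[Theorem 19.1]{MILNOR}. If $m=j$, this is Step 2. If $m>j$, we move the conclusion of Step 2 to the fixed fiber by using Harnack's inequality a second time. As above,
\[
\tilde u_{n,\xi}(y):=\sum_{Q'_{(\he,y)}(c)=0}\ell_\xi\big(F_{m+1}^n(\he,y,c)\big)
\]
is positive and pluriharmonic on $Y$.

Choose $y'\in Y$ such that $(\he,y',c)\in Z(\he)$ for every critical point $c$ of $Q_{(\he,y')}$. Apply Theorem \ref{THM:MOTION} to $\psi_{(\he,y)}\circ\psi^{-1}$, for $y$ in a ball around $y_m$. It shows that $\psi_{(\he,y)}\to\psi$ {\em uniformly} on $\{1<|\xi|<2\}$ as $y\to y_m$. Since $F_m^n(\he,y')\to x_m$, Step 2 now provides $n_0$ and $C$ such that $\tilde u_{n,\xi}(y')\leq C$ for all $n\geq n_0$ and all $\xi$. By Harnack's inequality on $Y$, there is a $C'$ with $\tilde u_{n,\xi}(y_m)\leq C'$ for the same $n$ and $\xi$. It follows that ${\rm dist}(P^n(c),J)\geq Le^{-C'}$ for every critical point $c$ of $P$ and all $n\geq n_0$.

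\medskip
{\em Step 4: $J$ is a Jordan curve.}

Since $P$ is hyperbolic and $J$ is connected, $J$ is locally connected \cite[Theorem 19.2]{MILNOR}. So $\psi$ extends continuously to a map from the unit circle onto $J$. Suppose that $\psi(\xi_0)=\psi(\lambda\xi_0)$, with $|\xi_0|=|\lambda|=1$. Applying $R_\zeta$ gives $\psi(\zeta\xi_0)=\psi(\lambda\zeta\xi_0)$ for all $\zeta\in M$, and $M$ is dense in the circle. Thus the holomorphic function $\psi(\xi)-\psi(\lambda\xi)$ vanishes on the circle, and hence identically. This forces $\lambda=1$, which proves (a).

\medskip
{\em Step 5: Construction of $V_{m+1}$.}

By (a), $\inte K$ is a Jordan domain containing an attracting fixed point $b$ of $P$. Let $x_{m+1}:=(x_m,b)$. The derivative of $f_{m+1}$ at $[x_{m+1}]$ is block triangular, with diagonal blocks $Df_m([x_m])$ and $P'(b)$. So this fixed point is attracting.

Define $V_{m+1}$ by the formula in (b). By Proposition \ref{PROP:BUNDLE} and Theorem \ref{THM:MEI}, it is a disc bundle over $V_m$. In particular it is connected, so it is a Fatou component by \eqref{EQN:FATOU}. It contains $[x_{m+1}]$, and it is totally invariant because $V_m$ and $\overline{B_{m+1}}$ are. Hence it is the entire basin of $[x_{m+1}]$, which proves (b).

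For (c), consider the holomorphic functions
\[
t\mapsto\prod_{Q'_{s(t)}(c)=0}\big(c-h_t(w)\big)
\]
on $\widetilde V_m$, which depend continuously on $w\in\overline A$. For $w\in A$ they have no zeros, by Proposition \ref{PROP:ALL}. For $w\in J$ they do not vanish at $t_0$, by (a), so they have no zeros by Hurwitz's theorem. Thus all critical points of $Q_{s(t)}$ lie in $h_t(\inte K)$, which is (c).
\end{proof}

\medskip
\noindent
{\bf Proof of Theorem \ref{THM}:}

{\em Case 1: $f$ is connected.}
We show by induction on $m$ that all Fatou components of $f_m$ are diffeomorphic to balls, starting from the point $\CP^0$. By \eqref{EQN:FATOU}, a Fatou component of $f_{m+1}$ is either $B_{m+1}$ or lies over a Fatou component of $f_m$. Proposition \ref{PROP:BALL} covers the first possibility. Propositions \ref{PROP:ALL} and \ref{PROP:BUNDLE} cover the second.

{\em Case 2: $f$ is disconnected.}
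Let $j$ be the last disconnected level. By Propositions \ref{PROP:ROOTS} and \ref{PROP:INFINITE}, $H_1(B_j)$ is infinitely generated. Proposition \ref{PROP:KEY} gives an attracting fixed point of $f$ with connected basin $V_k$, together with a tower of disc bundles $V_k\to\cdots\to V_j=B_j$. So $V_k$ is homotopy equivalent to $B_j$. \qed

\medskip
\noindent
{\bf Proof of Corollary \ref{COR}:}
Apply Proposition \ref{PROP:KEY} with $j=1$, noting that $Q_{\he}=f_\Pi$ and that $B_1$ is the basin of infinity of $p$. The Fatou components other than $V_2$ are $B_2$ and those lying over bounded Fatou components of $p$, which are discs. All of these are balls, by Propositions \ref{PROP:BALL} and \ref{PROP:BUNDLE}. \qed

\medskip
\noindent
{\bf Proof of Theorem \ref{THM:EACH}:}
After passing to an iterate, we may assume that $\Omega$ contains an attracting fixed point $a$. If $a=e_2$, the result follows from Propositions \ref{PROP:ROOTS}, \ref{PROP:INFINITE}, and \ref{PROP:BALL}. Otherwise $\pi(a)$ is an attracting fixed point of $p$. Let $U$ be its immediate basin, so that $\Omega\subset\pi^{-1}(U)$.

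We use a standard fact about proper maps of non-zero degree. A finite branched covering between connected complex manifolds is surjective on rational homology, and its image on fundamental groups has finite index.

{\em Case 1: $U$ is not simply connected.}
Then $U$ is the basin of infinity and $J_p$ is disconnected, so $H_1(U;\QQ)$ has infinite dimension. Take a small disc $D\ni\pi(a)$ with $p(D)\subset D$, and a holomorphic section $S\subset\Omega$ of $\pi$ over $D$ that passes through $a$. The components $D_n$ of $p^{-n}(D)$ containing $\pi(a)$ exhaust $U$. An irreducible component of the curve $f^{-n}(S)$ through $a$ lies in $\Omega$, and its normalization is a finite branched cover of $D_n$. Hence $H_1(\Omega;\QQ)\to H_1(U;\QQ)$ is surjective. So neither $H_1(\Omega)$ nor $\pi_1(\Omega)$ is finitely generated.

{\em Case 2: $U$ is simply connected.}
The set $\pi^{-1}(U)$ is a line bundle over a disc, so we identify it with $\DD\times\CC$. For a suitable norm and small $\eps$, the subsets $\{\|f^n-a\|<\eps\}$ of $\DD\times\CC$ increase with $n$. They are sublevel sets of continuous plurisubharmonic functions, so they are Stein and Runge in $\DD\times\CC$, and hence in $\CC^2$. The same is then true of $\Omega$, which is a component of their union. A Stein Runge domain in $\CC^2$ has the homotopy type of a CW complex of dimension at most two \cite{AF}, has $H_2=0$, and has torsion-free $H_1$ \cite{AN}.

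Each $f^n:\Omega\to\Omega$ is a finite branched covering, and any compact set is eventually mapped into a small ball around $a$. If $H_1(\Omega)$ is finitely generated, then $f^n_*$ vanishes on it for large $n$. Since $f^n_*$ is rationally surjective, $H_1(\Omega)$ is a torsion group, and so it is zero. This proves (1).

If $\pi_1(\Omega,a)$ is finitely generated, then $f^n_*$ is trivial on it for large $n$. Since the image has finite index, $\pi_1(\Omega)$ is finite, and $f^n$ lifts to a finite branched covering $\Omega\to\widetilde\Omega$. Therefore $H_2(\widetilde\Omega;\QQ)=0$. The space $\widetilde\Omega$ has the homotopy type of a simply connected complex of dimension at most two. So $H_2(\widetilde\Omega)$ is free, hence zero, and $\widetilde\Omega$ is contractible. A non-trivial finite group cannot act freely on a contractible manifold. Thus $\Omega=\widetilde\Omega$, which proves (2). \qed

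\begin{rmk}
The idea of treating the vertical critical locus as a branched cover of a basin in the base comes from \cite[\S 4]{ROE}. There, Axiom-A is what places this locus in an attracting basin. Steps 1--3 of Proposition \ref{PROP:KEY} derive the required hyperbolicity from two facts alone: $M(B_j)$ is infinite, and $e_j$ is totally invariant.
\end{rmk}

%========================================
\section{Examples}
%========================================

\begin{example}
Let $f=(z_1^2,\,z_2^2+a_2z_1,\,\ldots,\,z_k^2+a_kz_1)$. For $k=2$ this family is studied in \cite{DH,HR}. Over $|z_1|=1$, the fibers at level $j$ are rotated copies of the filled Julia set of $w^2+a_j$. By Theorem \ref{THM}, all Fatou components of $f$ are balls if and only if every $a_j$ belongs to the Mandelbrot set.
\end{example}

\begin{example}\label{EG:PRODUCT}
It is stated in \cite[Remark 4.4]{ROE} that the Fatou set of the disconnected map $f(z,w)=(z^2-6,\,w^2+i)$ is a single ball, on the grounds that every fiber is a dendrite. However, if $G_p$ and $G_q$ are the Green's functions of the two factors, then $K_{(1,z)}=\{w: G_q(w)\leq G_p(z)\}$. This is a closed Jordan domain whenever $z$ escapes. Indeed $f_\Pi(u)=u^2$, where $u=w/z$, so the point $u=0$ at infinity is a second superattracting fixed point. Its basin is the component described in Corollary \ref{COR}.
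\end{example}

\begin{example}
For Jonsson's map $f(z,w)=(z^2-6,\,w^2+3-z)$, both levels are disconnected. The homology of the basin of the point $u=0$ at infinity is left open in \cite[Example 5.3]{ROE}. Case 1 in the proof of Theorem \ref{THM:EACH} shows that its first Betti number is infinite.
\end{example}

The last two examples use Jonsson's criterion \cite[Corollary 8.3]{JON}. A skew product is Axiom-A on $\CP^2$ if and only if two conditions hold. First, $p$, $f_\Pi$, and the return maps to the fibers over the attracting cycles of $p$ in $\CC$ are hyperbolic. Second, the closure of the union of the forward orbits of the vertical critical points over $J_p$ is disjoint from $J_2:=\overline{\bigcup_{z\in J_p}\{z\}\times J_z}$.

\begin{example}\label{EG:TORSION}
{\em The map
\[
f(z,w)=\big(z^2,\ w^2+10^4(z^2-\tfrac14)\big)
\]
is Axiom-A, its Fatou set is $B_2$, and $H_1(B_2)\cong\ZZ[1/2]/\ZZ$.}

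In this example, write $(z_n,w_n):=f^n(z,w)$ and $r(z):=\max\{1,|z|\}$. The region $|w|>200\,r(z)$ is forward invariant and lies in $B_2$. The vertical critical points over $|z|=1$ and over $z=0$ enter it in one step, and $f_\Pi(u)=u^2+10^4$. So $f$ is Axiom-A, and level $2$ is disconnected.

Let $X_n$ and $C_n$ be the closures in $\CP^2$ of $\{|w_n|\leq200\,r(z_n)\}$ and $\{w_n=0\}$, respectively. Then $B_2$ is the increasing union of the sets $\CP^2\sm X_n$. On $X_n$ we have, for $i<n$,
\begin{equation}\label{EQN:EST}
|w_i|^2\geq10^4\,|z_i^2-\tfrac14|-200\,r(z_i)^2 .
\end{equation}
Hence $|w_i|\geq r(z_i)$ if $|z_i|\geq1$ or $|z_i|\leq0.3$. It follows that every orbit outside $B_2$ is eventually expanded vertically by a factor of at least $2$ at each step, in the coordinate $w$ or $w/z$. Thus $U(f)=B_2$.

It also follows that the vertical derivative of $w_n/z_n$ does not vanish on the part of $X_n$ over $1\leq|z|\leq\infty$. Suppose that $\partial w_n/\partial w=0$ at a point of $X_n$ with $|z|<1$. Then $w_i=0$ for some $i<n$, and \eqref{EQN:EST} gives $|z_{i+1}-\frac14|\leq0.02$. So $0<|z_l|\leq0.3$ for $l>i$, and $|w_l|\geq1$ for $i<l<n$. Using primes for $\partial/\partial z$, we have
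\[
w_{l+1}'=2w_lw_l'+10^4z_{l+1}',\qquad\text{and}\qquad 0<|z_{l+1}'|\leq|z_l'|\ \text{ for } l>i .
\]
Starting from $w_{i+1}'=10^4z_{i+1}'$, induction gives $|w_n'|\geq10^4|z_n'|>0$.

Thus $w_n$ over $|z|\leq1$, and $w_n/z_n$ over $|z|\geq1$, are proper submersions from the two halves of $X_n$ onto a closed disc. So are their restrictions to $|z|=1$. By Ehresmann's theorem, both halves and their intersection deformation retract onto the corresponding parts of $C_n$. Moreover, $C_n$ is a smooth curve of degree $2^n$. The Mayer--Vietoris sequence and duality give
\[
H_1(\CP^2\sm X_n)\cong H^3(\CP^2,X_n)\cong{\rm coker}\big(H^2(\CP^2)\to H^2(C_n)\big)\cong\ZZ/2^n\ZZ .
\]
So $H_1(B_2)$ is an increasing union of cyclic $2$-groups. It is infinite by Proposition \ref{PROP:INFINITE}, and is therefore isomorphic to $\ZZ[1/2]/\ZZ$.
\end{example}

\begin{example}\label{EG:FINITE}
{\em For each $d\geq6$, there is an Axiom-A skew product of $\CC^2$ with a Fatou component that is homotopy equivalent to a wedge of $d-1$ circles.}

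For large $N$, let $f(z,w)=(p(z),\,w^d+a(z))$, where
\[
p(z)=N^{d-2}z^2(z-1)^{d-2},\qquad a(z)=Nz^{d-3}\big(N^4(z-1)^2-\tfrac14\big).
\]
Rescaling $z$ puts $f$ in the form \eqref{EQN:MAP}. The critical points $0$ and $1$ of $p$ map to $0$, and the remaining one escapes, so $p$ is hyperbolic. Its filled Julia set lies in $D_0\cup D_1$, where
\[
D_0:=\{|z|\leq2N^{-(d-2)/2}\},\qquad D_1:=\{|z-1|\leq2/N\}.
\]
Let $U_0\ni0$ and $U_1\ni1$ be the Fatou components of $p$ containing these two points. As $N\to\infty$, each of $N^{d-2}U_0$ and $N^2(U_1-1)$ lies between discs about $0$ of radii $1\pm o(1)$. Hence $|a|=O(1/N)$ on $D_0$, $|a|=O(N^3)$ on $D_1$, and $|a|\geq N/2$ on $D_1\sm U_1$.

Over $J_p$, the region $|w|\geq N/4$ is forward invariant and lies in $B_2$. The disc $|w|\leq1/2$ is mapped into $|w|\leq1/4$ over $D_0$, and into $|w|\geq N/4$ over $J_p\cap D_1$. So $J_2\subset\{1/2\leq|w|<N/4\}$, whereas the vertical critical orbits over $J_p$ stay in $\{|w|\leq1/4\}\cup\{|w|\geq N/4\}$. The fiber map over $0$ and the map $f_\Pi$ are conjugate to $w^d$. Thus $f$ is Axiom-A.

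Over $U_0$, the sets $K_{(1,z)}$ lie in $|w|<2$, and they are connected by \eqref{EQN:CRIT}. The set $K_{(1,0)}$ is the closed unit disc. By Proposition \ref{PROP:BUNDLE},
\[
\Omega_0:=\{(z,h_z(c)):z\in U_0,\ c\in\DD\}
\]
is a Fatou component. Since $U_0$ is a disc, S{\l}odkowski's theorem \cite{SLOD} allows us to choose the extension so that $h_z(c)$ is holomorphic in $z$ for every $c$. The part $\Omega_1$ of $f^{-1}(\Omega_0)$ over $U_1$ is the disjoint union of the curves
\[
S_c:=\{(z,w)\in U_1\times\CC:\ w^d=h_{p(z)}(c)-a(z)\},\qquad c\in\DD .
\]
By Rouch\'e's theorem, the right side of this equation has exactly two zeros in $U_1$. They are simple, they lie near the two points where $N^2(z-1)=\pm\frac12$, and they depend continuously on $c$. So $\Omega_1$ is a cyclic $d$-fold cover of $\DD\times U_1$, branched along two disjoint graphs over $\DD$, and it is homeomorphic to $\DD\times S_0$. The surface $S_0$ is connected and non-compact, with Euler characteristic $d-2(d-1)=2-d$. Hence $\Omega_1$ is a Fatou component with the stated homotopy type.
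\end{example}

\end{document}
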